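\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\fd}{\mathfrak{d}}\newcommand{\fh}{\mathfrak{h}}
\newcommand{\R}{\mathbb{R}}\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}\newcommand{\smin}{\sigma_{\min}}
\DeclareMathOperator{\Int}{int}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}

\title{Positivity, complexity, and attracting manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

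\begin{document}
\maketitle

\begin{abstract}
A system is strictly differentially positive of rank $k$ when its linearization contracts a field of cones of rank $k$. Mostajeran and Sepulchre obtained a $k$-dimensional attracting manifold for such systems on Lie groups, assuming an invariant involutive distribution along which the linearization stays bounded. We show that the group, the distribution and the bound are all unnecessary. In a trapping region of any manifold, the attractor lies in an exponentially attracting $k$-dimensional submanifold as soon as the number of distinguishable orbits of length $t$ is $o(t)$. This threshold is optimal for every $k$. It is met when the linearization grows as $o(t^{1/k})$, and the exponent $1/k$ is optimal for $k=1$ and asymptotically optimal as $k\to\infty$. For flows on Lie groups with a left-invariant dominant distribution, we obtain convergence to a single coset with no growth condition and no involutivity.
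\end{abstract}

\section{Introduction}

A linear map that sends a cone of rank $k$ into its interior has a dominant invariant subspace of dimension $k$ \cite{FO}. Differential positivity \cite{FS} imposes this property on the linearization of a nonlinear system along each trajectory, with the aim of confining the asymptotic behavior to a manifold of dimension $k$. Some further hypothesis is needed, since Anosov diffeomorphisms and Smale's solenoid also contract cone fields. This paper asks how weak that hypothesis can be.

The main theorem of Mostajeran and Sepulchre \cite[Section 3]{MS} concerns a flow $\psi_t$ on a bounded, connected, forward invariant region of a Lie group, which contracts a left-invariant cone field of rank $k$. It assumes that
\begin{itemize}
\item[(H1)] the interior of the cone field contains an involutive distribution $\cD$ of rank $k$ that is invariant under the flow, and
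\item[(H2)] $d\psi_t$ stays bounded on $\cD$ as $t\to\infty$.
\end{itemize}
It concludes that one integral manifold of $\cD$ attracts all trajectories. The result extends a theorem of Forni for convex cones \cite[Theorem 5]{F}. A version for homogeneous spaces, which again assumes involutivity and boundedness, appears in \cite[Theorem 5]{MS2}. Condition (H2) is written pointwise in \cite{MS}. Remark~\ref{rem:pointwise} shows that the pointwise statement can fail, so we read (H2) as a bound that is uniform in the initial point.

Other work addresses different questions. For constant cones of higher rank, the limit sets of individual orbits are studied in \cite{Smith,FWW}. For convex cone fields, \cite{FMS} relates positivity to one-dimensional normally hyperbolic attractors, and \cite{NWZ} describes the order structure of the recurrent set on homogeneous spaces.

Our starting point is a theorem of Bonatti and Crovisier \cite{BC}, preceded by work of Chow, Liu and Yi \cite{CLY}. It places a partially hyperbolic set in a center manifold exactly when no two of its points share a strong stable manifold. We give quantitative conditions that exclude such pairs and test their sharpness.

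\subsection{Contributions}

Let $\nu(t,\eps)$ count the orbits of length $t$ in the attractor up to precision $\eps$, and let $\Gamma(t)$ be the largest norm of the linearization up to time $t$.

The first contribution is Theorem~\ref{thm:main}. It gives an exponentially attracting $k$-dimensional manifold, with asymptotic phase, whenever $\nu(t,\eps)=o(t)$, and in particular whenever $\Gamma(t)=o(t^{1/k})$. It uses no group structure and no distribution, and it holds in both continuous and discrete time.

The second contribution is Theorem~\ref{thm:lie}, which treats a left-invariant distribution $\cD$, the case used for consensus in \cite{MS}. Here involutivity and (H2) are removed and no growth condition replaces them.

The third contribution is a pair of examples. The first shows that $o(t)$ cannot be replaced by $O(t)$ in the condition on $\nu$, for any $k$. The second shows that sublinear growth of $\Gamma$ is insufficient in higher rank: in discrete time the conclusion can fail with $\Gamma(t)=O(t^{1/(k-2)})$.

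\subsection{Paper organization}

Section~\ref{sec:main} proves the general theorem and recovers the integral manifold of \cite{MS}. Section~\ref{sec:lie} treats left-invariant distributions. Section~\ref{sec:examples} contains the examples, and Section~\ref{sec:conclusion} lists what remains open.

\subsection{Mathematical preliminaries and notation}

Throughout, $\cM$ is a Riemannian manifold of dimension $n$. The system $\Sigma$ is either the flow $\psi_t$ of a $C^1$ vector field $f$, or the family of iterates $\psi_t$, $t\in\mathbb{Z}$, of a $C^1$ diffeomorphism. Only a neighborhood of the region $S$ below plays a role, so an embedding defined there is enough. The smallest singular value of a linear map is denoted by $\smin$. The letters $C$, $c$, $\lambda$ denote positive constants that may change from line to line.

\subsubsection{Regions and attractors}

A \emph{region} is a compact, connected, forward invariant set $S$ in which any two points $x,y$ are joined by a piecewise $C^1$ path of length at most $Cd(x,y)$. A compact connected forward invariant domain with Lipschitz boundary is an example. The \emph{attractor}
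\[
\cA=\bigcap_{t\ge0}\psi_t(S)
\]
is compact, connected and invariant, and $\psi_t(S)$ converges to it uniformly. It consists of the points whose backward orbit stays in $S$. The region is \emph{trapping} if $\cA\subset\Int S$.

\subsubsection{Cone fields of rank $k$ and differential positivity}

Fix $1\le k<n$. A \emph{cone field of rank $k$} is a closed set $\cC\subset T\cM|_S$ whose fibers $\cC(x)$ are invariant under all real scalings and contain a subspace of dimension $k$ but none of dimension $k+1$. A field $\mathcal K$ of pointed convex cones gives the field $\mathcal K\cup-\mathcal K$ of rank one. The system is \emph{uniformly strictly differentially positive} on $S$ if, for some $T>0$,
\begin{equation}\label{eq:pos}
d\psi_t\,\cC\subset\cC\quad(t\ge0),\qquad d\psi_T(\cC\setminus0)\subset\Int\cC,
\end{equation}
where the interior is taken in $T\cM|_S$. The definition in \cite{MS} implies \eqref{eq:pos} for the continuous cone fields used there. A distribution $\cD$ is \emph{invariant under $\Sigma$} if $d\psi_t\cD_x=\cD_{\psi_tx}$ for all $x\in S$ and $t\ge0$.

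\subsubsection{Growth and complexity}

Put
\[
\Gamma(t)=\max_{x\in S,\ 0\le s\le t}\|d\psi_s|_x\|,\qquad
d_t(x,y)=\max_{0\le s\le t}d(\psi_sx,\psi_sy).
\]
Let $\nu(t,\eps)$ be the least number of sets of $d_t$-diameter at most $\eps$ that cover $\cA$. Its polynomial growth rate is the polynomial entropy of $\cA$; see \cite{ACM}.

\subsubsection{Center manifolds}

Let $h$ be a $C^1$ diffeomorphism and $\cA$ a compact invariant set. A continuous invariant splitting $T\cM|_\cA=\cE\oplus\cF$ is \emph{dominated} if $\|dh^j|\cF_x\|\le Ce^{-\lambda j}\smin(dh^j|\cE_x)$ for $j\ge0$. An invariant bundle is \emph{contracted} if the norm of $dh^j$ on it is at most $Ce^{-\lambda j}$. We use two standard facts about dominated splittings \cite[Section 5]{HPS}.
\begin{itemize}
\item There are $C^1$ discs $W(x)\ni x$, tangent to $\cE_x$ at $x$ and varying continuously with $x\in\cA$ in the $C^1$ topology, such that $h^{-1}$ maps a neighborhood of uniform size of $x$ in $W(x)$ into $W(h^{-1}x)$.
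\item If $\cF$ is contracted, there is a $C^1$-continuous family of local strong stable discs, tangent to $\cF_x$ at $x$, whose points $y$ satisfy $d(h^jx,h^jy)\le Ce^{-\lambda j}d(x,y)$. The strong stable manifold $W^{ss}(x)$ consists of the points that $h^j$ maps into the disc of $h^jx$ for some $j\ge0$.
\end{itemize}
We also use the main theorem of \cite{BC}, applied to $h^{-1}$.

\begin{theorem}[Bonatti and Crovisier]\label{thm:BC}
Let $T\cM|_\cA=\cE\oplus\cF$ be dominated, with $\cF$ contracted. Suppose that $W^{ss}(x)\cap\cA=\{x\}$ for all $x\in\cA$. Then $\cA$ lies in the interior of a compact $C^1$ submanifold with boundary $\cN$ such that $T_x\cN=\cE_x$ on $\cA$ and $h$ maps a neighborhood of $\cA$ in $\cN$ into $\cN$.
\end{theorem}

\section{Differential positivity and attracting manifolds}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\Sigma$ be uniformly strictly differentially positive on a region $S$ with respect to a cone field $\cC$ of rank $k$. Suppose that one of the following holds:
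\begin{itemize}
\item[(a)] $S$ is trapping and $\liminf_{t\to\infty}\nu(t,\eps)/t=0$ for every $\eps>0$;
\item[(b)] $S$ is trapping and $\liminf_{t\to\infty}\Gamma(t)/t^{1/k}=0$;
\item[(c)] $\liminf_{t\to\infty}\Gamma(t)/t^{1/n}=0$.
\end{itemize}
Then there is a compact $k$-dimensional $C^1$ submanifold $\cN$, possibly with boundary, with the following properties.
\begin{itemize}
\item[(i)] $\cA\subset\cN\setminus\partial\cN$, and $T_x\cN\setminus\{0\}\subset\Int\cC$ for $x\in\cA$. The map $\psi_1$ sends a neighborhood of $\cA$ in $\cN$ into $\cN$.
\item[(ii)] $\dist(\psi_tx,\cN)\le Ce^{-\lambda t}$ for all $x\in S$ and $t\ge0$.
\item[(iii)] There is a time $t_0$ such that each $x\in S$ has an asymptotic phase $y\in\cN$. That is, $\psi_jy\in\cN$ for all integers $j\ge0$, and $d(\psi_{t_0+t}x,\psi_ty)\le Ce^{-\lambda t}$ for $t\ge0$.
\end{itemize}
\end{theorem}

The proof rests on four lemmas. We assume \eqref{eq:pos} throughout this section.

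\subsection{The dominant splitting}

The first lemma is the known exponential separation property of cones of rank $k$; compare \cite{FO,LW}. We include a proof because we do not assume that a subspace of dimension $n-k$ avoids the cone.

\begin{lemma}\label{lem:split}
There is a continuous invariant field $\cF$ of $(n-k)$-planes on $S$, meeting $\cC$ only in the zero section, and there is $\gamma>0$, such that
\begin{equation}\label{eq:dom}
\frac{|d\psi_tw|}{|w|}\le Ce^{-\gamma t}\,\frac{|d\psi_tv|}{|v|}
\qquad(w\in\cF_x\setminus0,\ v\in\cC(x)\setminus0,\ t\ge0).
\end{equation}
Over $\cA$ there is a dominated splitting $\cE\oplus\cF$ with $\cE\setminus0\subset\Int\cC$. Every invariant distribution of rank $k$ in $\cC$ equals $\cE$ on $\cA$.
\end{lemma}

\begin{proof}
Let $\cF$ be the set of vectors $w$ with $d\psi_tw\notin\Int\cC$ for all $t\ge0$. It is closed, forward invariant and invariant under scaling, and it meets $\cC$ only in the zero section. By compactness there are $c,\eps_0>0$ such that
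\[
|v+w|\ge c(|v|+|w|)\quad\text{for }v\in\cC(x),\ w\in\cF_x,
\]
and such that $v+u\in\cC$ whenever $v\in d\psi_T\cC$ and $|u|\le\eps_0|v|$.

Take unit vectors $v\in\cC(x)$ and $w\in\cF_x$, and let $v_j,w_j$ be their images under $d\psi_{jT}$. Let $s_j\geq0$ be the largest number such that $v_j+sw_j\in\cC$ for all $|s|\le s_j$. Writing $v_j=(v_j+sw_j)-sw_j$ shows that $s_j\le|v_j|/(c|w_j|)$. On the other hand, $v_{j+1}\pm s_jw_{j+1}$ lies in $d\psi_T\cC$ and has norm at least $c(|v_{j+1}|+s_j|w_{j+1}|)$. Hence
\[
s_{j+1}\ge(1+\eps_0c)s_j+\eps_0c\,|v_{j+1}|/|w_{j+1}|.
\]
So $s_1$ is uniformly bounded below and $s_j$ grows exponentially. This gives \eqref{eq:dom}.

Let $V\subset\cC(x)$ be a $k$-plane and let $u\notin V$. Since the rank is $k$, for each $t$ there is a unit vector in $V\oplus\R u$ whose image under $d\psi_t$ is outside $\cC$. By forward invariance of $\cC$, any limit of these vectors as $t\to\infty$ lies in $\cF_x$, and hence not in $V$. Thus $T_x\cM=V+\cF_x$. By \eqref{eq:dom}, the linear span of $\cF_x$ meets $V$ only in $0$. These two facts force $\cF_x$ to equal its span and to be a complement of $V$. A closed field of planes of constant dimension is continuous.

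For $x\in\cA$, let $\cE_x$ be the set of $v$ with $d\psi_{-t}v\in\cC$ for all $t\ge0$. It contains a $k$-plane $V$, namely a limit of images of $k$-planes in $\cC(\psi_{-t}x)$. Write $v\in\cE_x$ as $v'+w$ with $v'\in V$ and $w\in\cF_x$. If $w\ne0$, then \eqref{eq:dom} gives $|d\psi_{-t}v|+|d\psi_{-t}v'|=o(|d\psi_{-t}w|)$, contradicting the triangle inequality. Hence $\cE_x=V$. The field $\cE$ is closed and invariant, and the remaining claims follow from its definition and \eqref{eq:pos}.
\end{proof}

By \eqref{eq:dom}, the norm $\|d\psi_t|_x\|$ is uniformly comparable to the norm of its restriction to any $k$-plane in $\cC(x)$. So (H2) says that $\Gamma$ is bounded, which is a special case of (c).

\subsection{Asymptotic pairs}

Distinct points $x,y$ form an \emph{asymptotic pair} for a homeomorphism $h$ if $d(h^jx,h^jy)\to0$ as $j\to+\infty$, or as $j\to-\infty$. A non-recurrent point forces linear complexity \cite[Section 2]{ACM}. Applied to $h\times h$, this shows that an asymptotic pair forces complexity of order $t^{1/2}$. Such pairs are used to bound polynomial entropy from below in \cite{CPR}. We need the linear bound, which is an analogue of the Morse--Hedlund theorem \cite{MH}. The proof combines two approximate periods, in the spirit of Fine and Wilf \cite{FW}.

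\begin{lemma}\label{lem:pair}
If a homeomorphism $h$ of a compact metric space has an asymptotic pair, then there are $\eps,c>0$ such that $\nu(t,\eps)\ge ct$ for all integers $t\ge0$.
\end{lemma}

\begin{proof}
The function $\nu$ is the same for $h$ and $h^{-1}$, so we may assume that the pair $x,y$ is asymptotic in forward time. Write $x_j=h^jx$ and $y_j=h^jy$, and put $\eps=d(x,y)/8$. Choose $m\ge1$ with $d(x_j,y_j)\le\eps$ for $j\ge m$. Let $N=\nu(t,\eps)$, and suppose that $t\ge2Nm$.

Two of the points $x_0,x_{-m},\dots,x_{-Nm}$ lie in the same covering set. Call them $x_{-a}$ and $x_{-a-q}$, where $a\ge0$, $q\ge m$ and $a+q\le Nm$. Then $d(x_j,x_{j+q})\le\eps$ for $-a-q\le j\le t-a-q$, and in particular for $0\le j\le Nm$. In the same way there is $q'\in[m,Nm]$ with $d(y_j,y_{j+q'})\le\eps$ for $0\le j\le Nm$. Consecutive points of the chain
\[
x_0,\quad x_q,\quad y_q,\quad y_{q+q'},\quad x_{q+q'},\quad x_{q'},\quad y_{q'},\quad y_0
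\]
are therefore within $\eps$ of each other. This gives $d(x,y)\le7\eps$, a contradiction. Hence $N>t/(2m)$.
\end{proof}

\begin{lemma}\label{lem:contract}
If $S$ is trapping and $\cA$ contains no asymptotic pair for $\psi_1$, then $\cF$ is contracted over $\cA$.
\end{lemma}

\begin{proof}
Choose $h=\psi_\tau$, with $\tau$ an integer, so that $\|dh|\cF_x\|\le\frac14\smin(dh|\cE_x)$ on $\cA$. Put
\[
b_l(x)=\prod_{j=1}^l\|dh|\cF_{h^{-j}x}\|.
\]
Suppose that each $x\in\cA$ has some $l\geq1$ with $b_l(x)<2^{-l}$. By compactness $l$ can be taken bounded. Concatenating orbit segments then gives $b_l\le C2^{-l}$ for all $l$, so $\cF$ is contracted.

Otherwise some $x\in\cA$ has $b_l(x)\ge2^{-l}$ for all $l$, and so
\[
\prod_{j=0}^{l-1}\|dh^{-1}|\cE_{h^{-j}x}\|\le4^{-l}/b_l(x)\le2^{-l}.
\]
Let $W_\rho(z)$ be the ball of radius $\rho$ about $z$ in the disc $W(z)$. For small $\rho$, the derivative of $h^{-1}$ along $W_\rho(z)$ has norm at most $\frac32\|dh^{-1}|\cE_z\|$. By induction, $h^{-l}W_\rho(x)\subset W_{(3/4)^l\rho}(h^{-l}x)$. If also $\rho<\dist(\cA,\partial S)$, the backward $h$-orbit of each $y\in W_\rho(x)$ stays in $S$, so $y\in\cA$. Any such $y\ne x$ forms an asymptotic pair with $x$, contrary to the hypothesis.
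\end{proof}

\subsection{Exponential attraction}

The next lemma is a standard consequence of normal hyperbolicity. We prove it in the local form that we need.

\begin{lemma}\label{lem:track}
Let $\cN$ be a compact $C^1$ submanifold whose interior contains $\cA$, and suppose that $\psi_1$ maps a neighborhood of $\cA$ in $\cN$ into $\cN$. If $T\cM/T\cN$ is contracted over $\cA$, then property (ii) holds. If in addition $T\cN=\cE$ on $\cA$, then (iii) holds.
\end{lemma}

\begin{proof}
Let $h=\psi_\tau$ with $\tau$ a large integer. For $a\in\cA$, let $\alpha(a)$ be the norm of $dh$ on $T_a\cM/T_a\cN$. We may assume $\alpha\le1/4$. For $z$ near $\cA$, let $p(z)$ be a nearest point of $\cN$, and put $e(z)=d(z,p(z))$. Linearizing $h$ at $p(z)$ shows that, for $z$ uniformly close to $a\in\cA$,
\begin{equation}\label{eq:normal}
e(hz)\le2\alpha(a)e(z),\qquad d\big(hp(z),p(hz)\big)\le Ce(z).
\end{equation}
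For large $t_0$, the set $\psi_{t_0}(S)$ is as close to $\cA$ as we like. Applying \eqref{eq:normal} to the points $\psi_{t_0+s}x$, $0\le s<\tau$, gives (ii).

Now suppose that $T\cN=\cE$ on $\cA$, and put $\mu(a)=1/\smin(dh|\cE_a)$. By \eqref{eq:dom} we may also assume $\alpha\mu\le1/8$. Near $ha$, the map $h^{-1}$ sends $\cN$ into $\cN$ with Lipschitz constant at most $2\mu(a)$. Let $z_j=h^j\psi_{t_0}x$ and $e_j=e(z_j)$, and let $a_j\in\cA$ be nearest to $z_j$. For $i\le j$, put $y_i^j=h^{i-j}p(z_j)$. Then
\[
d(y_i^{j+1},y_i^j)\le Ce_j\prod_{l=i}^j2\mu(a_l)\le C'e_i\,2^{-(j-i)}.
\]
This follows by induction on $j$, and for fixed $j$ by descending induction on $i$. Indeed, the bounds already obtained keep each $y_i^j$ within $2C'e_i$ of $p(z_i)$, where the Lipschitz estimate applies. So $y_0^j$ converges to a point $y$ with $h^iy\in\cN$ and $d(h^iy,z_i)\le Ce_i\le C2^{-i}$. Local invariance and the Lipschitz continuity of $\psi_s$, $0\le s\le\tau$, give (iii).
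\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

In cases (b) and (c), inequality \eqref{eq:dom} gives $\|d\psi_t|\cF\|\le Ce^{-\gamma t}\Gamma(t)<1/2$ for some $t$, so $\cF$ is contracted. We claim that in both cases
\begin{equation}\label{eq:sub}
\liminf_{t\to\infty}\nu(t,\eps)/t=0\quad\text{for every }\eps>0.
\end{equation}

In case (c), the path condition on $S$ gives $d_t\le C\Gamma(t)\,d$ on $S$. Hence $\nu(t,\eps)\le C_\eps\Gamma(t)^n$, and \eqref{eq:sub} follows.

In case (b), fix $\eps$. For each $a\in\cA$ choose a smooth compact $k$-disc $P_a\subset\Int S$ through $a$, tangent to $\cE_a$. If $x\in\cA$ is close enough to $a$, its strong stable disc meets $P_a$ at a point $x'$ with $d(\psi_sx,\psi_sx')\le\eps/3$ for all $s\ge0$. By compactness, finitely many discs $P_a$ serve all $x\in\cA$. Each is covered by $C_\eps\Gamma(t)^k$ pieces of intrinsic diameter at most $\eps/(3\Gamma(t))$, and these have $d_t$-diameter at most $\eps/3$. Grouping the points $x$ according to the piece that contains $x'$ gives $\nu(t,\eps)\le C_\eps\Gamma(t)^k$. This proves \eqref{eq:sub}.

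So \eqref{eq:sub} holds in all three cases. By Lemma~\ref{lem:pair}, $\cA$ contains no asymptotic pair for $\psi_1$. In case (a), Lemma~\ref{lem:contract} now shows that $\cF$ is contracted. Two distinct points of one strong stable manifold form an asymptotic pair, so $W^{ss}(x)\cap\cA=\{x\}$ for all $x\in\cA$. Theorem~\ref{thm:BC} gives $\cN$ with property (i), and Lemma~\ref{lem:track} gives (ii) and (iii).\qed

\subsection{Integral manifolds}

If an invariant distribution $\cD\subset\cC$ of rank $k$ is given, then $\cN$ is tangent to it along $\cA$ by Lemma~\ref{lem:split}. Under (H1) and (H2), one can take $\cN$ inside a leaf, which recovers the conclusion of \cite{MS}. The argument makes precise the curve argument used in \cite{F,MS}.

\begin{proposition}\label{prop:leaf}
Let $\cD$ be a smooth involutive distribution of rank $k$, defined near $S$, contained in $\cC$ and invariant under $\Sigma$. If $\Gamma$ is bounded, then $\cA$ lies in a compact piece $\cN$ of one leaf. If $S$ is trapping, then $\cN$ can be chosen to satisfy (i)--(iii).
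\end{proposition}

\begin{proof}
Given $x,y\in\cA$, join $\psi_{-t}x$ to $\psi_{-t}y$ by a path $[0,1]\to S$ of uniformly bounded speed, and apply $\psi_t$. The resulting paths from $x$ to $y$ have uniformly bounded speed. By \eqref{eq:dom}, the $\cF$-components of their velocities tend uniformly to zero. A subsequence therefore converges to a path in $\cA$ along which the transverse coordinates of every foliation chart are locally constant.

Thus any two points of $\cA$ are joined within $\cA$ by a leafwise path of uniformly bounded length. It follows that $\cA$ is covered by finitely many plaques of one leaf and is compact in that leaf. Let $\cN$ be a compact neighborhood of $\cA$ in the leaf. If $S$ is trapping, then $\Sigma$ preserves the foliation near $\cA$, and Lemma~\ref{lem:track} applies.
\end{proof}

\section{Left-invariant distributions on Lie groups}\label{sec:lie}

Let $G$ be a Lie group with a left-invariant Riemannian metric. Write $L_g$ and $R_g$ for left and right translation. For a subspace $\fd$ of the Lie algebra, put
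\[
\fh=\{X\in\fd:[X,\fd]\subset\fd\}.
\]
By the Jacobi identity $\fh$ is a subalgebra, and $\fh=\fd$ exactly when $\fd$ is a subalgebra. Let $H$ be the corresponding connected subgroup. It need not be closed.

\begin{theorem}\label{thm:lie}
Let $\Sigma$ be a smooth flow on $G$ that is uniformly strictly differentially positive on a trapping region $S$ with respect to a cone field $\cC$ of rank $k$. Suppose that a left-invariant distribution $\cD_g=dL_g\fd$ of rank $k$ lies in $\cC$ and is invariant under $\Sigma$. Then $\cA$ lies in the interior of a compact piece $\cN$ of a single coset $g_0H$. The vector field is tangent to $\cN$ near $\cA$, and
\[
\dist(\psi_tg,\cN)\le Ce^{-\lambda t}\qquad(g\in S,\ t\ge0).
\]
If $\fd$ is a subalgebra, then $\cN$ satisfies (i)--(iii).
\end{theorem}

\begin{proof}
The bracket of sections of $\cD$ defines a left-invariant skew form $\Theta:\cD\times\cD\to TG/\cD$ with kernel $\cH_g=dL_g\fh$. On $\Int S$ the flow preserves $\cD$. It therefore preserves $\Theta$, the distribution $\cH$, and the foliation by cosets $gH$. Put $K=S^{-1}S$. This set is compact and symmetric, so $dR_h$ and its inverse are uniformly bounded for $h\in K$. Note also that norms on $TG/\cD$ and on $\cF$ are uniformly comparable.

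We first show that $TG/\cH$ is contracted over $\cA$. There are two cases.

\emph{Case $\fh\ne\fd$.} The norm of $X\in\cD$ in $\cD/\cH$ is comparable to $\max_{|Y|=1}|\Theta(X,Y)|$. For a unit vector $Y\in\cD$, invariance of $\Theta$ and \eqref{eq:dom} give
\[
|\Theta(d\psi_tX,Y)|=|d\psi_t\,\Theta(X,d\psi_{-t}Y)|
\le C\,\frac{\|d\psi_t|\cF\|}{\smin(d\psi_t|\cD)}\,|X|\le Ce^{-\gamma t}|X|.
\]
So $\cD/\cH$ is contracted. This quotient is nonzero, hence $\smin(d\psi_t|\cD)\le Ce^{-\gamma t}$. By \eqref{eq:dom}, $\cF$ is contracted too, and so is $TG/\cH\cong(\cD/\cH)\oplus\cF$.

\emph{Case $\fh=\fd$.} Let $B_R$ be the set of endpoints of paths in $H\cap K$ that start at the identity and have length at most $R$. We claim that the $k$-dimensional volume of $B_R$ grows at most polynomially.

Let $\bar H$ be the closure of $H$, with Lie algebra $\bar\fh$. By continuity $\Ad(\bar H)$ preserves $\fh$, so $\fh$ is an ideal of $\bar\fh$. Then $\Ad(H)$ acts trivially on $\bar\fh/\fh$, and by continuity so does $\Ad(\bar H)$. Thus $\bar\fh/\fh$ is abelian, and the left-invariant form $\eta$ on $\bar H$ given by the projection to $\bar\fh/\fh$ is closed. Cover $K\cap\bar H$ by finitely many small convex balls $U_i$ of $\bar H$, and write $\eta=du_i$ on $U_i$. The level sets of $u_i$ have bounded $k$-volume, and $u_i-u_j$ is constant on $U_i\cap U_j$. A path in $H\cap K$ of length at most $R$ splits into $O(1+R)$ arcs, each in one $U_i$, and $u_i$ is constant on such an arc. The value of $u_i$ at the endpoint is therefore a sum of $O(1+R)$ terms from a fixed finite set. Only polynomially many values occur, which proves the claim.

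Fix $a\in\cA$ and a disc $P\subset aH\cap\Int S$ of uniform radius about $a$. For $p\in P$, write $\psi_tp=(\psi_ta)\,h_t(p)$. The path $t\mapsto h_t(p)$ lies in $H\cap K$ and has bounded speed. So $\psi_t(P)$ lies in a left translate of $B_{C(1+t)}$. For each $t$ there is therefore a point $p\in P$ at which the Jacobian of $d\psi_t|\cD_p$ is at most $C(1+t)^r$, with $r$ fixed. By \eqref{eq:dom}, the norm of $d\psi_t$ on $T_pG/\cD_p$ is at most $C(1+t)^re^{-\gamma t}$.

Right translation by an element of $H$ preserves each coset. Since $\psi_t$ preserves the foliation,
\[
d\psi_t|_p\circ dR_{h_0(p)}=dR_{h_t(p)}\circ d\psi_t|_a\qquad\text{on }T_aG/\cD_a.
\]
The same bound therefore holds at $a$, and $TG/\cH$ is contracted in this case as well.

We now locate the attractor. The vector field satisfies $f(a)=d\psi_tf(\psi_{-t}a)$, so the contraction forces $f(a)\in\cH_a$ for $a\in\cA$. Thus $\psi_ta=ah_t$ for a path $h_t$ in $H\cap K$. Let $\pi$ be a submersion near $a$ whose fibers are the plaques of the cosets, with $\pi(a)=0$. Because the flow preserves the foliation, $f$ projects under $\pi$ to a vector field $\bar f$, and $\bar f(0)=0$.

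The map $\pi_t(g)=\pi(gh_t^{-1})$ defines the foliation near $\psi_ta$, and $\pi_s=\pi_t$ there for $s$ close to $t$. So the germ at $0$ of the projection of $f$ under $\pi_t$ is locally constant in $t$, and hence equals $\bar f$. Consequently $\pi_t\circ\psi_t=\bar\psi_t\circ\pi$ near $a$, where $\bar\psi_t$ is the local flow of $\bar f$. Differentiating gives
\[
e^{t\,d\bar f(0)}\circ d\pi=d\pi\circ dR_{h_t^{-1}}\circ d\psi_t|_a\longrightarrow0 .
\]
Hence $d\bar f(0)$ is invertible, and $0$ is an isolated zero of $\bar f$. Near $a$, the set where $f\in\cH$ is therefore exactly the plaque through $a$.

So $\cA$ lies locally in a single plaque. Being connected and compact, it lies in one coset and is compact in that coset. Let $\cN$ be a compact neighborhood of $\cA$ in the coset. The vector field is tangent to $\cN$ near $\cA$, and Lemma~\ref{lem:track} completes the proof.
\end{proof}

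\begin{remark}
Continuous time is essential. A hyperbolic automorphism of $\T^2$ contracts a constant cone field and preserves a constant line field inside it, but its attractor is the whole torus.
\end{remark}

\section{Sharpness of the growth conditions}\label{sec:examples}

Both examples live on abelian Lie groups and use constant cone fields, so they also limit what can be proved in the setting of \cite{MS}.

\subsection{Example: a cusp with linear complexity}

\begin{proposition}\label{prop:cusp}
For every $k\ge1$ there is a smooth flow on $\T^{k-1}\times\R^2$ that is uniformly strictly differentially positive on a trapping region, with respect to a constant cone field of rank $k$, and has the following properties.
\begin{enumerate}
\item $\nu(t,\eps)=O(t)$ for every $\eps>0$.
\item $\Gamma(t)=O(t\log^2t)$, and $\sup_{t\ge0}\|d\psi_t|_x\|<\infty$ for every $x\in S$.
\item No $k$-dimensional $C^1$ submanifold contains $\cA$.
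\end{enumerate}
\end{proposition}

\begin{proof}
Choose a smooth function $a$ with $a(x)=-x$ for $x\le3/2$ that is negative on $(0,3)$, positive on $(3,4)$ and negative on $(4,\infty)$. Require also that $a'(4)<0$ and that $a(3+s)=s|s|e^{-1/|s|}$ for small $s$. Fix an integer $q>\max_{[-1,5]}|a'|$, so that $q\ge2$. Let $\chi:\R\to[-1,1]$ be smooth and odd, with $\chi=1$ on $[1/4,\infty)$. Consider
\[
\dot\theta=0,\qquad\dot x=a(x),\qquad\dot y=-qy+q\,\chi(y)\,x^{q-1}\big(a(x)+x\big)
\]
on $S=\T^{k-1}\times S_0$, where $S_0$ is the union of a box and two strips:
\[
S_0=\{|x|\le1,\ |y|\le2\}\cup\{1\le x\le5,\ \big||y|-x^q\big|\le\tfrac12\}.
\]
In the box, $\dot x=-x$ and $\dot y=-qy$. In the strips, $w=|y|-x^q$ satisfies $\dot w=-qw$. It follows that $S$ is a trapping region and that
\[
\cA=\T^{k-1}\times\{(x,\pm x^q):0\le x\le4\}.
\]
A $C^1$ manifold of dimension $k$ containing $\cA$ would be a graph over $(\theta,x)$ near a point with $x=y=0$. This is impossible, which proves property 3.

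On $S$ the linearization is $\dot{\delta\theta}=0$, $\dot{\delta x}=a'\delta x$, $\dot{\delta y}=-q\,\delta y+b\,\delta x$, with $b$ bounded. Put $Q=L^2(|\delta\theta|^2+\delta x^2)-\delta y^2$. Where $Q=0$,
\[
\dot Q\ge2\big(q-\max|a'|-\max|b|/L\big)\,\delta y^2.
\]
For large $L$, the cone $Q\ge0$ therefore satisfies \eqref{eq:pos}.

For property 1, cut $[0,4]$ at the preimages of a fine grid under the time-$j$ maps of $\dot x=a(x)$, for integers $0\le j\le t$. These maps preserve order. So we obtain $O(t)$ intervals on which the orbits stay close up to time $t$.

For property 2, it suffices to bound $\delta x_t/\delta x_0$, which equals $a(x_t)/a(x_0)$ when $a(x_0)\ne0$. It is bounded along each orbit, including $x=3$, where $a'=0$. It is uniformly bounded for $x_0$ outside a neighborhood of $3$. Near $3$, the quantity $\tau=e^{1/|x-3|}$ satisfies $\dot\tau=-1$, and $|a|=1/(\tau\log^2\tau)$. This gives the bound $O(t\log^2t)$.
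\end{proof}

\begin{remark}\label{rem:pointwise}
Take $k=1$ and $S^+=S\cap\{x>0\}$. This set is bounded, connected and forward invariant. Let $\cD$ be the line field of slope $qx^{q-1}\chi(y/x^q)$. It is smooth on $S^+$, though not on its closure, and it lies in the interior of the cone for large $L$. It is also invariant. In the strips it is tangent to the level sets of $w$. In the box, $y/x^q$ is conserved, while both $x^{q-1}$ and the slopes of tangent vectors decay at rate $q-1$.

Thus (H1) and the pointwise form of (H2) hold on $S^+$. But each leaf is a Lipschitz graph over $x$, so its closure contains at most one of the two sinks $(4,\pm4^q)$. No leaf attracts all trajectories.
\end{remark}

\subsection{Example: slow growth in high rank}

For diffeomorphisms of an interval, nontrivial dynamics forces roughly linear growth of the derivative \cite{PS}. In view of Proposition~\ref{prop:cusp}, one might hope that $\Gamma(t)=o(t)$ suffices in every rank. This is false.

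\begin{proposition}\label{prop:slow}
For every $k\ge4$ there is a discrete-time system of class $C^{k-3}$ on a trapping region of $\T^{k-2}\times\R^4$ with the following properties. It is uniformly strictly differentially positive with respect to a constant cone field of rank $k$, it satisfies $\Gamma(t)=O(t^{1/(k-2)})$, and no submanifold satisfies (i).
\end{proposition}

The construction starts from a skew product over a rotation with a non-recurrent orbit, an idea that goes back to Besicovitch \cite{Bes}. We then make two orbits merge, and lift the resulting map to an embedding as in the construction of the solenoid.

\begin{proof}
Put $m=k-2\ge2$ and $\beta=(\log2)/m$.

\emph{Step 1: a cocycle.} Choose a badly approximable $\omega\in\T^m$, so that $d(j\omega,0)\ge c|j|^{-1/m}$ for $j\ne0$ \cite{Schmidt}. Choose $\rho_l=c'2^{-l/m}$ so that the balls of radius $\rho_l$ about the points $j\omega$, $|j|\le2^{l+1}$, are disjoint. Let $\chi:\R\to[0,1]$ and $b:\R^m\to[0,1]$ be smooth, supported in the unit balls, and equal to $1$ at the origin. Define
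\[
\Phi_l(\theta)=\sum_j\chi(j/2^l)\,b\Big(\frac{\theta-j\omega}{\rho_l}\Big),\qquad
\varphi_t(\theta)=\beta\sum_{l\ge0}\big(\Phi_l(\theta+t\omega)-\Phi_l(\theta)\big).
\]
Then $0\le\Phi_l\le1$ and $\Phi_l(0)=1$. Shifting the index $j$ and using disjointness, we see that the $l$th term of $\varphi_t$ has $C^r$ norm at most $C_r\rho_l^{-r}\min(1,t2^{-l})$. Hence $\varphi=\varphi_1$ is of class $C^{m-1}$, and $\varphi_t(\theta)=\sum_{i<t}\varphi(\theta+i\omega)$. Moreover, for all integers $t\ge1$,
\begin{equation}\label{eq:cocycle}
e^{\varphi_t}\le Ct^{1/m},\qquad\|d\varphi_t\|\le Ct^{1/m},\qquad\varphi_t(-t\omega)\ge\beta.
\end{equation}
The first bound follows from $|\varphi_t|\le\beta\log_2t+C$, and the second by summing over $l$. For the third, each term $\Phi_l(0)-\Phi_l(-t\omega)$ is nonnegative, and it equals $1$ when $2^l\le t\le2^{l+1}$.

\emph{Step 2: a planar immersion.} Choose compact intervals $I\subset\Int J$ with $J\subset(0,\beta)$, points $s_1<s_2$ in $I$, and smooth functions $g,r,p$ on $\R$ as follows.
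\begin{itemize}
\item $g(s)=s$ for $s\le0$, $g\le1$, $|g'|\le1$, and $g(s_1)=g(s_2)$. Also $|g'|\le\frac12$ on $J$, $g'>0$ outside $\Int I$, and $g$ has two critical points.
\item $r$ is supported in $J$, $|r'|\le\frac18$, $r(s_1)=r(s_2)=0$, and $r'\ne0$ at the critical points of $g$.
\item $p=g'$ on $I$, $p>0$ outside $I$, and $p=1$ outside $J$.
\end{itemize}
For small $\delta>0$, define a map $\kappa(\zeta,u)$ on $\R\times[-1,1]$. It preserves the sign of $\zeta$, and in the coordinates $(s,u)$, $s=\log|\zeta|$, it is
\[
(s,u)\longmapsto\big(g(s)-\delta u\,r'(s),\ r(s)+\delta u\,p(s)\big).
\]
For $|\zeta|\le1$ this reads $\kappa(\zeta,u)=(\zeta,\delta u)$, so $\kappa$ is smooth across $\zeta=0$. It identifies the two points $(e^{s_1},0)$ and $(e^{s_2},0)$.

Let $B$ be the derivative of $\kappa$ in the coordinates $(s,u)$. Outside $J$ we have $B=\operatorname{diag}(g',\delta)$. On $J$ we have $\det B=\delta(g'p+r'^2+O(\delta))>0$. So $\kappa$ is a local diffeomorphism. Use the $\ell^1$ norm and put $e_1=(1,0)$. Then $\|B\|\le3/4$ on $J$, and everywhere
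\begin{equation}\label{eq:diss}
\|B\|\le1,\qquad|Be_1-e_1|\le8(1-\|B\|).
\end{equation}

\emph{Step 3: growth.} On $U=\T^m\times[-e^2,e^2]\times[-1,1]$, define
\[
\phi(\theta,z,u)=\big(\theta+\omega,\ \kappa(e^{\varphi(\theta)}z,u)\big).
\]
This is a local diffeomorphism of $U$ into its interior. We claim that $\|d\phi^t\|\le Ct^{1/m}$.

Along an orbit with $z\ne0$, the variation $\xi=(\delta z/z,\delta u)$ obeys
\[
\xi_{j+1}=B_j(\xi_j+\alpha_je_1),\qquad\alpha_j=d\varphi(\theta_j)\,\delta\theta .
\]
Put $M_j=B_{t-1}\cdots B_j$ and $M_t=\mathrm{Id}$. Then $\xi_t=M_0\xi_0+\sum_{j<t}\alpha_jM_je_1$. By \eqref{eq:diss},
\[
\sum_{j<t}|M_je_1-M_{j+1}e_1|\le8\sum_{j<t}(1-\|B_j\|)\prod_{j<i<t}\|B_i\|\le8,
\]
since the last sum telescopes. The partial sums of the $\alpha_j$ are $d\varphi_j(\theta_0)\,\delta\theta$. Summation by parts and \eqref{eq:cocycle} now give
\begin{equation}\label{eq:abel}
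|\xi_t|\le|\xi_0|+Ct^{1/m}|\delta\theta|.
\end{equation}

Start from a unit tangent vector. Up to the first time $j$ at which $|e^{\varphi(\theta_j)}z_j|>1$, we have $z_i=e^{\varphi_i(\theta_0)}z_0$ and $u_i=\delta^iu_0$. So the variation is $O(t^{1/m})$ during that period, by \eqref{eq:cocycle}. If such a time $j\le t$ exists, then $|z_j|$ is bounded below, and hence $|\xi_j|=O(t^{1/m})$. Applying \eqref{eq:abel} from time $j$ onward, and using $|z_t|\le e^2$, proves the claim.

For $i=1,2$ and $j\ge1$, consider the points of $U$ given by
\[
\theta_{-j}=-j\omega,\qquad z^{(i)}_{-j}=\exp\big(s_i-\varphi_j(-j\omega)\big),\qquad u_{-j}=0 .
\]
By \eqref{eq:cocycle}, $z^{(i)}_{-j}<1$. So for each $i$ these points form a backward orbit of $\phi$. The two orbits are distinct, but $\kappa$ sends them to the same point at time $0$.

\emph{Step 4: the embedding.} Write $P=(z,u)$. Let $S=U\times\{v\in\R^2:|v|\le R\}$ with $R>2\max_U|P|$, and define
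\[
\psi_1(\theta,P,v)=\big(\phi(\theta,P),\ \eps v+P\big).
\]
If two points have the same image, then their $\theta$-components agree and their $P$-components differ by at most $2\eps R$. Since $\phi$ is uniformly locally injective, $\psi_1$ is an embedding of $S$ into its interior for small $\eps$.

Let $\mu=\min_U\smin(d\phi)$, and take $\eps<\mu/2$ and $L>2/\mu$. Then $\eps L+1<L\mu$, so the cone $|\delta v|\le L|(\delta\theta,\delta P)|$, which has rank $m+2=k$, satisfies \eqref{eq:pos}. Step 3 gives $\Gamma(t)=O(t^{1/m})$.

The two backward orbits of $\phi$ lift to orbits in $\cA$. At time $0$ they have the same $(\theta,P)$, and their $v$-components are $\sum_{j\ge1}\eps^{j-1}(z^{(i)}_{-j},0)$, which differ. Their forward iterates are distinct, lie in common fibers $\{(\theta,P)=\text{const}\}$, and approach each other. A submanifold satisfying (i) would be a graph over $(\theta,P)$ near a limit point of these iterates. This is impossible.
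\end{proof}

\begin{remark}\label{rem:susp}
For $m\ge3$, the suspension of $\psi_1$ is the flow of a $C^1$ vector field with the same growth and the same obstruction. If $\sigma\in[0,1)$ is the suspension coordinate, the cones $|\delta v|\le L(|(\delta\theta,\delta P)|+|\delta\sigma|)$ have rank $m+3$ and satisfy \eqref{eq:pos} with $T=2$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

On a trapping region, strict differential positivity of rank $k$ yields a $k$-dimensional attracting manifold unless the orbit complexity of the attractor is at least linear. Linear complexity already admits counterexamples in every rank. For flows with a left-invariant dominant distribution, no growth condition is needed.

For the growth of the linearization our answer is not exact. Let $\alpha_k$ be the supremum of the exponents $\alpha$ for which $\Gamma(t)=O(t^\alpha)$ forces the conclusion of Theorem~\ref{thm:main} on trapping regions. We have shown that $1/k\le\alpha_k\le1$, and that
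\[
\alpha_k\le\frac1{k-2}\quad(\text{discrete time},\ k\ge4),\qquad
\alpha_k\le\frac1{k-3}\quad(\text{continuous time},\ k\ge6).
\]
Thus $\alpha_1=1$ and $k\alpha_k\to1$. We do not know $\alpha_k$ for $k\ge2$. The examples behind the last two bounds have finite smoothness, and the exponent could be larger for $C^\infty$ systems.

Two further points are left open. For flows, Theorem~\ref{thm:main} gives local invariance of $\cN$ only under the time-one map. And for an involutive distribution that is smooth on all of $S$ but not left-invariant, we have placed $\cA$ in a single leaf only when $\Gamma$ is bounded.

\begin{thebibliography}{99}\small

\bibitem{ACM} A.~Artigue, D.~Carrasco-Olivera, and I.~Monteverde, \emph{Polynomial entropy and expansivity}, Acta Math. Hungar., 152 (2017); arXiv:1801.08774.

\bibitem{Bes} A.~S. Besicovitch, \emph{A problem on topological transformations of the plane II}, Proc. Cambridge Philos. Soc., 47 (1951).

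\bibitem{BC} C.~Bonatti and S.~Crovisier, \emph{Center manifolds for partially hyperbolic sets without strong unstable connections}, J. Inst. Math. Jussieu, 15 (2016); arXiv:1401.2452.

\bibitem{CPR} S.~Cantat and O.~Paris-Romaskevich, \emph{Automorphisms of compact K\"ahler manifolds with slow dynamics}, Trans. Amer. Math. Soc., 374 (2021); arXiv:2002.03615.

\bibitem{CLY} S.-N. Chow, W.~Liu, and Y.~Yi, \emph{Center manifolds for invariant sets}, J. Differential Equations, 168 (2000).

\bibitem{FWW} L.~Feng, Y.~Wang, and J.~Wu, \emph{Semiflows ``monotone with respect to high-rank cones'' on a Banach space}, SIAM J. Math. Anal., 49 (2017).

\bibitem{FW} N.~J. Fine and H.~S. Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc., 16 (1965).

\bibitem{F} F.~Forni, \emph{Differential positivity on compact sets}, arXiv:1508.04232, 2015.

\bibitem{FMS} F.~Forni, A.~Mauroy, and R.~Sepulchre, \emph{Differential positivity characterizes one-dimensional normally hyperbolic attractors}, arXiv:1511.06996, 2015.

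\bibitem{FS} F.~Forni and R.~Sepulchre, \emph{Differentially positive systems}, IEEE Trans. Automat. Control, 61 (2016).

\bibitem{FO} G.~Fusco and W.~M. Oliva, \emph{A Perron theorem for the existence of invariant subspaces}, Ann. Mat. Pura Appl., 160 (1991).

\bibitem{HPS} M.~W. Hirsch, C.~C. Pugh, and M.~Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{LW} Z.~Lian and Y.~Wang, \emph{$K$-dimensional invariant cones of random dynamical systems in $\R^n$ with applications}, J. Differential Equations, 259 (2015).

\bibitem{MH} M.~Morse and G.~A. Hedlund, \emph{Symbolic dynamics}, Amer. J. Math., 60 (1938).

\bibitem{MS2} C.~Mostajeran and R.~Sepulchre, \emph{Monotonicity on homogeneous spaces}, Math. Control Signals Systems, 30 (2018); arXiv:1812.01753.

\bibitem{MS} C.~Mostajeran and R.~Sepulchre, \emph{Positivity, monotonicity, and consensus on Lie groups}, SIAM J. Control Optim., 56 (2018); arXiv:1804.06068.

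\bibitem{NWZ} L.~Niu, Y.~Wang, and Y.~Zhang, \emph{Birkhoff center and recurrent behavior of differentially positive systems on a homogeneous space}, arXiv:2608.14980, 2026.

\bibitem{PS} L.~Polterovich and M.~Sodin, \emph{A growth gap for diffeomorphisms of the interval}, J. Anal. Math., 92 (2004).

\bibitem{Schmidt} W.~M. Schmidt, \emph{Diophantine Approximation}, Lecture Notes in Math. 785, Springer, 1980.

\bibitem{Smith} R.~A. Smith, \emph{Existence of periodic orbits of autonomous ordinary differential equations}, Proc. Roy. Soc. Edinburgh Sect. A, 85 (1980).

\end{thebibliography}
\end{document}
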